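\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\ite}{\smallskip\noindent$\bullet$~}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}

\title{Short proofs of the gaps in the growth rate\\
of minor-closed classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_n$ be the number of labelled graphs on $n$ vertices in a
minor-closed class. Bernardi, Noy and Welsh sorted the sequences
$(g_n)$ into six types, and proved that $(g_n/n!)^{1/n}$ cannot
converge to a number in $(0,1)$ or in $(1,\xi)$, where
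$\xi\approx1.76$. We give short elementary proofs of both theorems.
The two gaps follow from one inequality between generating functions
and one use of the pigeonhole principle on a segment of a long path.
\end{abstract}

\section{Introduction}

The number of labelled graphs on $n$ vertices in a hereditary class
can grow only at certain rates. This was discovered by Scheinerman and
Zito~\cite{SZ}, and the list of rates was later refined by Balogh,
Bollob\'as and Weinreich~\cite{BBW1,BBW2}. For proper minor-closed
classes the list ends in the factorial range.

\begin{thm}[Norine, Seymour, Thomas and Wollan \cite{NSTW}]
\label{thm:small}
If a minor-closed class does not contain every graph, then there is a
constant $c$ such that, for all $n$, it has at most $c^n n!$ members
with vertex set $\{1,\dots,n\}$.
\end{thm}

Bernardi, Noy and Welsh~\cite{BNW} studied what happens below this
bound. They classified the growth rates (Theorem~\ref{thm:class}
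below) and found gaps among the \emph{growth constants}
$\lim(g_n/n!)^{1/n}$ (Theorem~\ref{thm:main}). We give simpler proofs
of both results in full, in Sections~\ref{sec:class}
and~\ref{sec:constants} respectively. Section~\ref{sec:conclusion}
raises two questions. As in~\cite{BNW}, Theorem~\ref{thm:small} is
quoted for the upper bound in the first case of the classification.
It is used nowhere else.

The hardest step in~\cite{BNW} is the gap $(1,\xi)$. It rests on the
fact that a path with many vertices of degree at least three forces a
large comb or fan as a minor. To prove this, the authors extract from
the chords of the path an independent family, then a non-crossing
family, and finally a family whose members are nested or lie side by
side. They then shorten a depth-first search forest, and count graphs
together with such forests.

Our main observation is that chords never have to be compared. Cut
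the path into segments. If every segment has a chord, a comb appears
at once. If some segment has none, we keep that segment and treat the
rest of the path like any other part of the graph. We also suppress
vertices of degree two at the outset and keep track of edges when
counting, so no spanning forest is needed. In the classification, a
single packing argument handles the semi-factorial and exponential
cases together, without saddle-point estimates.

Several ingredients come from~\cite{BNW}: the two obstructions, the
elementary ways of finding them from outside neighbours or from
side-by-side chords, and the idea of counting subdivisions by a
substitution. So do the examples and lower bounds, the notion of
unbounded multiplicity, and the binomial sum in the polynomial case.
The journal version~\cite{BNW2} establishes further gaps, among them
$(\xi,2)$, which we recover by running our argument a second time.
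That version is cited from memory, and our comparisons of proofs
refer to~\cite{BNW}. A structure theorem for all graphs with no large
fan minor was recently given by Chudnovsky, Seymour and
Yepremyan~\cite{CSY}; we do not use it.

We now fix the notation. Graphs are finite and simple. A graph $G$
has $|G|$ vertices (its \emph{size}) and $\|G\|$ edges. A \emph{class}
is closed under isomorphism, and $g_n$ is the number of members of the
class $\mG$ with vertex set $[n]=\{1,\dots,n\}$. We write
$\Ex(H_1,H_2,\dots)$ for the class of graphs having no $H_i$ as a
minor, and $rG$ for the union of $r$ disjoint copies of $G$. Summing
over the members of $\mG$ on $[n]$ for all $n\ge0$, we put
\[
F_\mG(x,y)=\sum_{G}\frac{x^{|G|}}{|G|!}\,y^{\|G\|},
\qquad
F_\mG(x)=F_\mG(x,1)=\sum_{n\ge0}g_n\frac{x^n}{n!}.
\]
Series are evaluated at positive reals and may be infinite. We use the
usual rules for labelled structures~\cite[Chapter~II]{FS}: pairs,
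sets and sequences are counted by $AB$, $\exp(A)$ and $1/(1-A)$.
Since the terms of a convergent series tend to zero,
\begin{equation}\label{eq:coef}
F_\mG(x)<\infty\quad\Longrightarrow\quad
g_n\le x^{-n}n!\ \text{ for all large }n.
\end{equation}

\section{The classification theorem}\label{sec:class}

A \emph{star forest} is a disjoint union of graphs $K_{1,t}$ with
$t\ge0$. A \emph{matching} is a graph of maximum degree at most one.
In the next statement, a \emph{star} is one graph $K_{1,t}$ together
with any number of isolated vertices. The Bell number $B(n)$ counts
the partitions of $[n]$.

\begin{thm}[Bernardi, Noy and Welsh \cite{BNW}]\label{thm:class}
For a proper minor-closed class $\mG$, the first applicable case
below describes $g_n$.
\begin{enumerate}
\item All paths are in $\mG$. Then $n!\le g_n\le c^n n!$ for some
$c>1$.
\item All star forests are in $\mG$. Then $g_n\ge B(n)$, and for every
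$\epsilon>0$ we have $g_n\le\epsilon^n n!$ when $n$ is large.
\item All matchings are in $\mG$. Then
$a^n n^{(1-1/k)n}\le g_n\le b^n n^{(1-1/k)n}$ for some integer $k\ge2$
and some $a,b>0$.
\item All stars are in $\mG$. Then $2^{n-1}\le g_n\le c^n$ for some
$c>2$.
\item All graphs with one edge are in $\mG$. Then $g_n$ agrees for
large $n$ with a polynomial of degree at least $2$.
\item None of the above holds. Then $g_n$ is eventually $0$ or
eventually $1$.
\end{enumerate}
\end{thm}

We start with the only result of this section that is needed for the
gaps. Its proof is the vertex-deletion recursion familiar from
tree-depth~\cite[Chapter~6]{NO}, which underlies the depth-first
search argument of~\cite{BNW}, written directly for generating
functions.

\begin{lem}\label{lem:count}
If no graph in a class $\mG$ contains a path of size $p$, then
$F_\mG(x,y)<\infty$ for all $x,y>0$.
\end{lem}

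\begin{proof}
Fix $y$. Let $R_h(x)$ count, with weight $y$ per edge, the rooted
connected graphs in which every path starting at the root has size at
most $h$. Thus $R_0=0$.

Take a graph counted by $R_{h+1}$, delete its root $r$, and root each
remaining component at the least neighbour of $r$ that it contains.
A path from a new root extends to a path from $r$, so these components
are counted by $R_h$. The graph is determined by $r$, the rooted
components, and the set of neighbours of $r$. Allowing this set to be
arbitrary contributes a factor $1+y$ for each vertex other than $r$.
Hence
\[
R_{h+1}(x)\le x\exp\bigl(R_h((1+y)x)\bigr).
\]
By induction every $R_h$ is finite everywhere, and
$F_\mG(x,y)\le\exp(R_p(x))$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:class}.}

\ite \emph{Case 1.} For $n\ge3$ there are $n!/2$ paths on $[n]$, and
as many graphs formed by a path and one isolated vertex. For $n\le2$
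all $n!$ graphs on $[n]$ are in $\mG$. The upper bound is
Theorem~\ref{thm:small}.

\ite \emph{Case 2.} Every partition of $[n]$ is the partition into
components of some star forest, so $g_n\ge B(n)$. Some path is missing
from $\mG$, so Lemma~\ref{lem:count} and~\eqref{eq:coef} with
$x=1/\epsilon$ give the upper bound.

\ite \emph{Cases 3 and 4.} A tree $T$ has \emph{unbounded
multiplicity} if $rT\in\mG$ for all $r$. In both cases the one-vertex
tree has this property. Since $\mG$ misses a path and a star forest,
there is a $t$ such that it contains neither the path of size $t$ nor
$tK_{1,t}$. Trees of unbounded multiplicity therefore have diameter
and maximum degree less than $t$, so their sizes have a maximum $k$.
We have $k\ge2$ in Case~3 and $k=1$ in Case~4. There are $2^{n-1}$
stars on $[n]$ centred at the vertex $1$, so the following claim
settles both cases.

\begin{claim}
There are $a,b>0$ such that
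$a^n n^{(1-1/k)n}\le g_n\le b^n n^{(1-1/k)n}$ for all $n\ge1$.
\end{claim}

\begin{proof}
Let $T$ be a tree of size $k$ and unbounded multiplicity, and let
$r=\lfloor n/k\rfloor$. Choose $r$ disjoint $k$-subsets of $[n]$ and
place a copy of $T$ on each. The result is isomorphic to a subgraph of
$(r+1)T$, so
\[
g_n\ge\frac{n!}{r!\,(k!)^r\,(n-kr)!}\ge\frac{(n/e)^n}{n^{n/k}\,k^n}.
\]

There are finitely many trees of size $k+1$, and none has unbounded
multiplicity. Hence there is a constant $s$ such that, in any
$G\in\mG$, a family of disjoint subtrees of size $k+1$ covers at most
$s$ vertices. Let $X$ be the set covered by a maximal family. Deleting
the edges that meet $X$ leaves a graph $G'$ whose components have size
at most $k$. If $G$ has vertex set $[n]$, the least vertices of these
components form a set $L$ with $|L|\ge n/k$.

To specify $G$, we give the sets $X$ and $L$ (at most $4^n$ choices),
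the element of $L$ in the component of each vertex outside $L$ (at
most $n^{(1-1/k)n}$ choices), the edges inside the components (at most
$2^{kn}$ choices), and the edges meeting $X$ (at most $2^{sn}$
choices). Thus we can take $b=2^{k+s+2}$.
\end{proof}

\ite \emph{Cases 5 and 6.} Now $tK_2$ and $K_{1,t}$ are missing from
$\mG$ for some $t$. In a graph of $\mG$, a maximal matching covers
fewer than $2t$ vertices. These meet all the edges and have degree
less than $t$, so the graph has fewer than $2t^2$ edges. Hence only
finitely many labelled graphs $C$ arise from members of $\mG$ by
deleting the isolated vertices and renumbering the others in order.

For each such $C$, the graph formed by $C$ and $j$ isolated vertices
is in $\mG$ either for all $j$ or for only finitely many $j$. Let
$\mC$ be the set of graphs $C$ of the first kind. For large $n$,
\[
g_n=\sum_{C\in\mC}\binom{n}{|C|}.
\]
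In Case~5 we have $K_2\in\mC$, so this polynomial has degree at
least~$2$. In Case~6 no member of $\mC$ has an edge, so $\mC$ is empty
or consists of the graph of size $0$. \qed

\section{Growth constants}\label{sec:constants}

When $(g_n/n!)^{1/n}$ converges, its limit $\gamma(\mG)$ is the
\emph{growth constant} of $\mG$. Let $\Gamma$ be the set of real
numbers that arise in this way from minor-closed classes. Define
$\xi\approx1.76$ by $\xi^{-1}\exp(\xi^{-1})=1$.

\begin{thm}[Bernardi, Noy and Welsh \cite{BNW}]\label{thm:main}
The set $\Gamma$ has the following properties.
\begin{enumerate}
\item It contains $0$, $1$, $\xi$ and $e$.
\item It is closed under multiplication by $2$.
\item It does not meet the interval $(0,1)$.
\item It does not meet the interval $(1,\xi)$.
\end{enumerate}
\end{thm}

The \emph{comb} $\Cat_k$ is a path of size $k$ with one new leaf
attached to each vertex. The \emph{fan} $\Ap_l$ is a path of size $l$
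with one new vertex adjacent to all the others. The substance of the
theorem is the following claim, which we prove first.

\begin{claim}\label{claim:gap}
If $\mG=\Ex(\Cat_k,\Ap_l)$, then $F_\mG(x)<\infty$ for $0<x<1$.
\end{claim}

Call a graph \emph{reduced} if the two neighbours of every vertex of
degree $2$ are adjacent. A \emph{chord} of a path is an edge joining
two non-consecutive vertices of that path. Note that a path together
with $k$ disjoint edges, each having exactly one end on the path, has
$\Cat_k$ as a minor.

\begin{lem}\label{lem:path}
A reduced graph containing a path of size $k(kl+2)$ has $\Cat_k$ or
$\Ap_l$ as a minor.
\end{lem}

\begin{proof}
Cut the path into $k$ consecutive segments of size $kl+2$.

Suppose that every segment has a chord. In each segment choose a chord
$uv$, with $u$ before $v$, and reroute the path through it. The old
successor of $u$ is adjacent to $u$ and lies off the new path. These
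$k$ edges give a $\Cat_k$ minor.

Otherwise some segment $Q$ has no chord. The two neighbours on $Q$ of
an inner vertex of $Q$ are then non-adjacent, so that vertex has a
third neighbour, which must lie outside $Q$. Choose such a neighbour
for each of the $kl$ inner vertices. Either $k$ different vertices are
chosen, giving a $\Cat_k$ minor, or one vertex is chosen $l$ times,
giving an $\Ap_l$ minor.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:gap}]
Let $\mH$ be the class of reduced graphs in $\mG$. If a vertex of
degree $2$ has non-adjacent neighbours, then contracting one of its
edges undoes a subdivision. Repeating this as long as possible shows
that every graph in $\mG$ is a subdivision of a graph in $\mH$.
A labelled subdivision is specified by listing the new vertices along
each edge, starting from its smaller end, and lists are counted by
$1/(1-x)$. Therefore, for $0<x<1$,
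\[
F_\mG(x)\le F_\mH\Bigl(x,\frac1{1-x}\Bigr).
\]
The right-hand side is finite by Lemmas~\ref{lem:path}
and~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1) The class of edgeless graphs has growth constant $0$. For the other
values, let $\mC$ be the class of connected members of a minor-closed
class $\mG$. Since $\mC\subseteq\mG$ and
$F_\mG(x)\le\exp(F_\mC(x))$, it follows from~\eqref{eq:coef} that
$\gamma(\mG)=\gamma(\mC)$ whenever the latter exists. For $n\ge2$
there are $n!/2$ paths and $n^{n-2}$ trees on $[n]$. So forests of
paths have growth constant $1$, and forests have growth constant $e$.

A \emph{caterpillar} is a tree obtained by attaching leaves to a path,
its \emph{spine}. Subtrees and contractions of caterpillars are
caterpillars, so forests of caterpillars form a minor-closed class.
A spine vertex with its leaves is counted by $xe^x$. Hence for $n\ge1$
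there are $n!\,a_n$ caterpillars on $[n]$ with a distinguished
oriented spine, where
\[
\sum_{n\ge0}a_nx^n=\frac1{1-xe^x},
\qquad
a_n=\sum_{j\ge1}\
\sum_{\substack{n_1+\dots+n_j=n\\ n_1,\dots,n_j\ge1}}\
\prod_{i=1}^j\frac1{(n_i-1)!}.
\]
The series has radius of convergence $1/\xi$. Concatenating
compositions gives $a_{m+n}\ge a_ma_n>0$, so $a_n^{1/n}$ has a limit
by Fekete's lemma, and this limit is $\xi$. An oriented spine is
determined by its ends, so each caterpillar is counted between $1$ and
$n^2$ times. Thus caterpillars, and forests of caterpillars, have
growth constant $\xi$.

\smallskip
2) We repeat McDiarmid's apex construction, as reported in~\cite{BNW}.
Given a minor-closed class $\mG$ with growth constant $\gamma$, let
$\mG'$ consist of the graphs that lie in $\mG$ after the deletion of
at most one vertex. A minor of $G$ becomes a minor of $G-v$ once we
delete the vertex, if any, whose branch set contains $v$. So $\mG'$ is
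minor-closed. Choosing the extra vertex and its neighbours gives
\[
2^ng_n\le g'_{n+1}\le(n+1)2^ng_n,
\]
where for the lower bound the extra vertex is $n+1$. Hence
$\gamma(\mG')=2\gamma$.

\smallskip
3) and 4) Every minor-closed class $\mG$ falls under one of the
following cases.

\ite Some path is missing from $\mG$. Then $\gamma(\mG)=0$ by
Lemma~\ref{lem:count} and~\eqref{eq:coef}.

\ite All paths are in $\mG$, but some comb and some fan are missing.
Then $g_n\ge n!/2$, so $\gamma(\mG)=1$ by Claim~\ref{claim:gap}
and~\eqref{eq:coef}.

\ite All combs are in $\mG$. Every caterpillar of size $n$ is a minor
of $\Cat_n$: to produce a spine vertex with $d$ leaves, merge $d+1$
consecutive spine vertices of the comb and delete one of their leaves.
Hence $\liminf(g_n/n!)^{1/n}\ge\xi$ by the count in part~1.

\ite All fans are in $\mG$. Taking any path on $[n]$ and joining $n+1$
to any subset of $[n]$ gives $g_{n+1}\ge2^n n!/2$. Hence
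$\liminf(g_n/n!)^{1/n}\ge2>\xi$.
\end{proof}

\paragraph{Remark.} These four cases do not presuppose that a limit
exists, so both gaps also hold for the upper and lower limits of
$(g_n/n!)^{1/n}$. They also recover the characterization
in~\cite{BNW} of the classes with growth constant $1$, namely those of
the second case.

\medskip
The proof of Theorem~\ref{thm:main} is complete. As a supplement, we
show that the same cutting argument yields the next gap, which was
left open in~\cite{BNW}.

\begin{prop}[Bernardi, Noy and Welsh \cite{BNW2}]\label{prop:next}
The set $\Gamma$ does not meet $(\xi,2)$.
\end{prop}

\begin{proof}
Let $\Cat'_k$ be a path of size $k$ with a pendant path of two edges
at each vertex. Let $\Tri_k$ be a path of $k$ edges with a triangle
built on each edge, using a new vertex each time. Let $\mG$ be a
minor-closed class with growth constant $\gamma<2$. We have seen that
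$\mG$ misses a fan.

\ite \emph{The class $\mG$ misses some $\Cat'_k$ and some $\Tri_k$.}
The minors of the graphs $\Cat'_k$ include all trees formed by a spine
with pendant paths of one or two edges. The minors of the graphs
$\Tri_k$ include all caterpillars with triangles built on some spine
edges, since each triangle can be kept, reduced to its spine edge, or
contracted to a pendant edge. With an oriented spine distinguished,
these two families are counted by
\[
\frac{xe^{x+x^2}}{1-xe^{x+x^2}}
\qquad\text{and}\qquad
\frac{xe^x}{1-(1+x)xe^x}.
\]
Both series diverge at $x=1/2$, because $\frac12e^{3/4}>1$ and
$\frac34e^{1/2}>1$. A spine is the unique shortest path between its
ends, so a graph of size $n$ is counted at most $n^2$ times. Containing
either family would therefore force $\gamma\ge2$.

Fix $k$ such that $\Ap_k$, $\Cat'_k$ and $\Tri_k$ are all missing from
$\mG$. For $G\in\mG$, let $G^\circ$ be obtained by deleting
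simultaneously all vertices of degree $1$.

\ite \emph{The graph $G^\circ$ has no $\Cat_{k^3}$ minor.} Suppose it
has one. A minor of maximum degree at most $3$ occurs as a
subdivision~\cite[Section~1.7]{Diestel}. So $G^\circ$ contains a tree
formed by a path $P$ and $k^3$ disjoint edges $u_it_i$ with $u_i\in P$
and $t_i\notin P$. Since $t_i$ was not deleted, it has a neighbour
$w_i\ne u_i$ in $G$. Delete $k-1$ edges of $P$ so as to cut the tree
into $k$ pieces, each containing $k^2$ of the $t_i$.

Suppose that every piece contains both $t_i$ and $w_i$ for some $i$.
Then in each piece two vertices of $P$ are joined by a detour: it is
$u_it_iw_i$ if $w_i\in P$, and $u_it_it_ju_j$ if $w_i=t_j$. The path
$P$ and these $k$ detours give a $\Tri_k$ minor. Otherwise, for some
piece, all the corresponding $w_i$ lie outside that piece. Among these
$k^2$ choices, either $k$ are different, giving a $\Cat'_k$ minor, or
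$k$ coincide, giving an $\Ap_k$ minor. Each outcome is a
contradiction.

\ite Thus $G^\circ$ belongs to $\mK=\Ex(\Cat_{k^3},\Ap_k)$. We recover
$G$ from $G^\circ$ by attaching leaves and adding components $K_2$, so
\[
F_\mG(x)\le e^{x^2/2}F_\mK(xe^x).
\]
By Claim~\ref{claim:gap} this is finite when $xe^x<1$, that is, when
$x<1/\xi$. Hence $\gamma\le\xi$.
\end{proof}

\section{Conclusion: two questions}\label{sec:conclusion}

The proofs above suggest the following questions.

\medskip
1) By Lemma~\ref{lem:path}, the paths in a reduced graph of
$\Ex(\Cat_k,\Ap_l)$ have size $O(k^2l)$. Any bound would have served
our purpose. What is the correct order of magnitude?

\medskip
2) Proposition~\ref{prop:next} reduces to Claim~\ref{claim:gap} by
removing one layer of leaves. Can the gaps above $2$ found
in~\cite{BNW2} be obtained as briefly, by removing pendant trees of
bounded height?

\end{document}
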